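# Universality of QCD Dirac Spectra for an Unbounded Number of Flavors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral random matrix partition function is known to converge to the finite-volume QCD partition function when the number of flavors $N_f$ is fixed. We replace this limit by a two-sided inequality at finite matrix size $N$. It holds for all quark masses, for $N_f$ and the topological charge up to a constant times $N$, for every Dyson index $\beta>0$, and for every confining analytic potential with $\rho(0)>0$. For rescaled masses of order $N_f$, the free energies agree when $N_f=o(N)$, and at $\beta=2$ the ratio of the partition functions tends to one when $N_f=o(N^{1/3})$. Neither range can be enlarged. A positive fraction of the Dirac eigenvalues obeys a similar inequality. It follows that the Gross–Witten transition occurs in every chiral unitary ensemble of this class, where it opens a gap in the Dirac spectrum.

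## 1 Introduction

In a finite volume and close to the chiral limit, the QCD partition function at topological charge $\nu$ reduces to an integral over the constant Goldstone mode [1]. A Gaussian chiral random matrix model has the same limit [2]. Damgaard [3], building on [4], extended this identity to general polynomial potentials. His proof adds one quark at a time, so it gives no information when $N_f$ grows with $N$. He also observed that the effective theory has a Gross–Witten transition as $N_f\to\infty$, and anticipated that it would show up in the Dirac spectrum. Here we determine how far the matrix model follows the effective theory into that limit.

Later work widened the class of observables and ensembles. At $\beta=2$ it covers ratios of determinants [5] and very general weights [6]. Hard-edge universality is known for $\beta=1,4$ [7], and for all $\beta\ge1$ when $V(\lambda^2)$ is a uniformly convex polynomial [8]. Rates of convergence and full expansions have recently been obtained under convexity or one-cut assumptions [9]. All these results keep $N_f$ and $\nu$ fixed. A growing hard-edge exponent was treated by Li, Valkó and Xu [10], for the Gaussian potential and without masses. We know of no earlier universality theorem that is uniform in $N_f$.

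In terms of the squared Dirac eigenvalues $x_i=\lambda_i^2$, the matrix model is
$$
Z_N(m)=\int_{0<x_1<\dots<x_N}\prod_{i<j}(x_j-x_i)^\beta\prod_i w(x_i)\,dx,\qquad
w(x)=x^{\frac\beta2(\nu+1)-1}e^{-\frac\beta2NV(x)}\prod_{f=1}^{N_f}(x+m_f^2). \tag{1}
$$
Here $\nu\ge0$, and the zero-mode factor $\prod_f m_f^\nu$ has been dropped. The ensemble of [3] is $\beta=2$. We assume that $V$ is real analytic on $[0,\infty)$ and that $V(x)/\log x\to\infty$.

Let $\omega$ be the probability measure minimizing $\int V\,d\omega-\iint\log|x-x'|\,d\omega\,d\omega$. Write
$$F(x)=\omega([0,x])=\int_{-\sqrt x}^{\sqrt x}\rho(\lambda)\,d\lambda ,$$
with $\rho$ even. Our only further assumption is $\rho(0)>0$; several cuts and singular points are allowed. Define
$$
\mu_f=2\pi\rho(0)Nm_f,\qquad \zeta_i=\pi NF(x_i),\qquad \tilde{\mathcal Z}_N(\mu)=Z_N(m)/Z_N(0).
$$
Near the origin $\zeta_i=2\pi\rho(0)N\lambda_i\,(1+O(\lambda_i^2))$, the usual microscopic eigenvalue.

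The effective partition function is the Bessel function of matrix argument
$$
\mathcal Z(\mu)=\sum_\kappa\frac{C_\kappa(\mu_1^2/4,\dots,\mu_{N_f}^2/4)}{|\kappa|!\,\prod_{\square\in\kappa}(a+c_\square)},\qquad a=\nu+1+\tfrac2\beta(N_f-1). \tag{2}
$$
The sum is over partitions with at most $N_f$ rows. The $C_\kappa$ are Jack polynomials of parameter $\beta/2$, and $c_\square=j-1-\frac2\beta(i-1)$ for the box in row $i$ and column $j$. At $\beta=2$ this is the Leutwyler–Smilga integral
$$\prod_f\mu_f^{-\nu}\int_{U(N_f)}(\det U)^\nu e^{\operatorname{Re}\operatorname{tr}\mu U}\,dU,$$
normalized to one at $\mu=0$.

Put $\Delta_N=\log^2N$ if $\beta=2$, and $\Delta_N=\sqrt N\log N$ otherwise. Constants depend only on $\beta$ and $V$, and $N$ exceeds such a constant.

**Theorem 1.** *There is a constant $C$ such that, whenever $\varepsilon=C(N_f+\nu+\Delta_N)/N\le\frac14$, all masses $\mu_f\ge0$ satisfy*
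$$
e^{-C(1+|\mu|^2)/N}\,\mathcal Z\big((1-\varepsilon)\mu\big)\;\le\;\tilde{\mathcal Z}_N(\mu)\;\le\;e^{C(1+|\mu|^2)/N}\,\mathcal Z\big((1+\varepsilon)\mu\big), \tag{3}
$$
*where $|\mu|^2=\sum_f\mu_f^2$.*

Thus the potential can do no more than shift the condensate by a fraction $\varepsilon$ and add a contact term.

The proof uses three existing ideas: conditioning on distant eigenvalues [11], a change of variables that matches equilibrium densities [12], and positive association of the ordered log-gas, as used recently in [13]. The new step is to show that lowering the condensate by a fraction $\varepsilon$ outweighs every non-universal force on a low eigenvalue. This orders the two spectra stochastically, and the ordering controls even exponentially large observables.

## 2 Universality of the partition functions

Write $X\preceq X'$ if $E\phi(X)\le E\phi(X')$ for every coordinatewise nondecreasing $\phi$. We use Holley's inequality in its continuous form [14]: $X\preceq X'$ whenever the densities on $\mathbb R^K$ satisfy
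$$
f(y\wedge y')\,f'(y\vee y')\ge f(y)\,f'(y'), \tag{4}
$$
with minimum and maximum taken coordinatewise. Any density of the form (1) satisfies (4) with $f'=f$, whatever the weight, because $\partial_i\partial_j\log(x_j-x_i)>0$. This gives the following lemma, versions of which appear in [13].

**Lemma 1.** *Let $x,x'$ be ordered $N$-point ensembles with weights $w,w'$. If $w'/w$ is nondecreasing, then $x\preceq x'$. If $x^{\beta k}w/w'$ is also nondecreasing, then $(x'_1,\dots,x'_{N-k})\preceq(x_{k+1},\dots,x_N)$.*

*Proof.* The first claim follows from (4), and remains true if the ratio vanishes or is infinite at one end. For the second, let $x''$ be the $(N-k)$-point ensemble with weight $w'$. Given its top $k$ points, the rest of $x'$ has weight $w'(x)\prod_{j>N-k}(x_j'-x)_+^\beta$, and so is $\preceq x''$. Given its bottom $k$ points, the rest of $x$ has weight $w(x)x^{\beta k}\prod_{j\le k}(1-x_j/x)_+^\beta$, and so is $\succeq x''$. ∎

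Our reference model is the Jacobi ensemble $J_M$. This is (1) with $M$ points, $V=0$ on $[0,1]$ and $V=\infty$ beyond. It has $F(x)=\frac2\pi\arcsin\sqrt x$ and $\mu=2Mm$. By Kaneko's formula [15], its normalized partition function $\mathcal Z^{J_M}(\mu)$ is the series (2) with each term multiplied by
$$
\prod_{\square\in\kappa}\Big(1-\frac{c_\square}M\Big)\Big(1+\frac{c_\square+a-1+2/\beta}M\Big). \tag{5}
$$
This factor lies between $0$ and $\big(1+\frac{a-1+2/\beta}{2M}\big)^{2|\kappa|}$. By dominated convergence, $\mathcal Z^{J_M}\to\mathcal Z$ locally uniformly as $M\to\infty$ with $N_f$ and $\nu$ fixed.

**Lemma 2.** *Let $D=C(N_f+\nu+\Delta_N)$ with $C$ large. In the ensemble (1) and in $J_N$, for any masses, the event*
$$\mathcal G=\{\,|NF(x_i)-i|\le D\ \text{for all }i\,\}$$
*has probability at least $1-2/N$.*

*Proof.* The quenched case $N_f=\nu=0$ is proved in Section 4, with failure probability $1/N$. Apply Lemma 1 with $w$ the quenched weight, $w'$ the full weight, and $k=\lceil\nu/2+N_f/\beta\rceil$. The lower bounds on $NF(x_i)$ carry over unchanged. The upper bounds carry over with a loss of $k$, and for $i>N-k$ they are trivial. ∎

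Now rescale $x$ so that $2\pi\rho(0)=2$. Consider three ensembles: (1), $J_N$, and $J_{2N}$ dilated to $[0,4]$. In the last one give $\omega$ total mass 2. Then all three have
$$F(x)=\tfrac2\pi\sqrt x\,(1+O(x)),\qquad \mu=2Nm,\qquad \zeta=\pi NF(x),$$
and all three obey Lemma 2. In each, $F(x)^2$ is analytic at $0$ (see Section 4). Near $0$ the variational equation holds:
$$
V(x)-2\int\log|x-x'|\,d\omega(x')=\text{const}. \tag{6}
$$

**Proposition 1.** *There are constants $c,C_1>0$ with the following property. Let $A,B$ be two of these ensembles, let $K=\lfloor cN\rfloor$, and let $\frac12\le t\le1-C_1D/N$. Write $\zeta=(\zeta_1,\dots,\zeta_K)$. Then for every increasing Borel set $\mathcal A\subset\mathbb R^K$,*
$$
P^A_\mu(\zeta\in\mathcal A)\le P^B_{t\mu}(\zeta/t\in\mathcal A)+4/N, \tag{7}
$$
*and*
$$
\mathcal Z^A(\mu)\ge e^{-C(1+|\mu|^2)/N}\,\mathcal Z^B(t\mu). \tag{8}
$$

*Proof.* Dilate $B$ by $x\mapsto x/t^2$. Both ensembles then have the same quark masses $m=\mu/2N$. We write the formulas for the dilated $B$; those for $A$ follow by setting $t=1$.

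*Coordinates.* Put $y=(\pi F(x)/2t)^2$, so that $\zeta=2Nt\sqrt y$. The inverse map $x=T(y)=y+O(y^2)$ is analytic, with $T'>0$, on an interval $[0,b]$. We choose $b$ so that (6) holds on $[0,T(b)]$. Both $b$ and the bounds on $T$ can be taken independent of $t$ and of the ensemble. In this coordinate $d\omega=t\,dy/(\pi\sqrt y)$.

Take $c=\sqrt b/4\pi$. Since $D/N\le1/(2C_1)$, for large $C_1$ we have on $\mathcal G$
$$b/100\le y_{K+1}\le b/4 .$$
Condition on $\mathcal G$ and on the outer points $x_{K+1},x_{K+2},\dots$. The inner points $y=(y_1,\dots,y_K)$ then range over the convex set
$$
G=\{0<y_1<\dots<y_K<y_{K+1},\ \ |2Nt\sqrt{y_i}/\pi-i|\le D\}.
$$
Write their density on $G$ as $e^{L+H}$, where
$$
L=\beta\sum_{i<j\le K}\log(y_j-y_i)+\sum_{i\le K}\log w_0(y_i),\qquad
w_0(y)=y^{\frac\beta2(\nu+1)-1}\prod_f(y+m_f^2).
$$
The function $L$ is the same for both ensembles, and $H$ contains the rest.

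*The force.* For $y\le b/2$ define
$$
\psi_y(x)=\frac{T'(y)}{T(y)-x}-\frac{\mathbf 1_{x\le T(b)}}{y-T^{-1}(x)} .
$$
The poles cancel, so $\psi_y$ is bounded and of bounded variation on $[0,\infty)$, uniformly in $y$. Differentiating the density gives
$$
\partial_iH=\beta\sum_{j\ne i}\psi_{y_i}(x_j)-\beta\!\!\sum_{j>K,\ y_j\le b}\frac1{y_j-y_i}-\frac{\beta N}2(V\circ T)'(y_i)+r'(y_i),
$$
where $r=\log\big(T'\,(w_0\circ T)/w_0\big)$. Each flavor contributes to $r'$ the amount
$$
\frac{T'}{T+m^2}-\frac1{y+m^2}=\frac{(yT'-T)+m^2(T'-1)}{(T+m^2)(y+m^2)}=O(1),
$$
uniformly in $m\ge0$. Hence $r'=O(D)$.

On $\mathcal G$ the number of points below $x$ is within $D+1$ of $NF(x)$. Integration by parts therefore gives $\sum_{j\ne i}\psi_{y_i}(x_j)=N\int\psi_{y_i}d\omega+O(D)$. Next, differentiate (6) and use ${\rm p.v.}\int_0^\infty dz/(\sqrt z\,(y-z))=0$. This yields
$$
\tfrac12(V\circ T)'(y)=\int\psi_y\,d\omega+\int_b^\infty\frac{t\,dz}{\pi\sqrt z\,(z-y)} .
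$$
The potential thus cancels, and throughout $G$
$$
\partial_iH=-\beta S(y_i)+O(D),\qquad
S(y)=\sum_{j>K,\ y_j\le b}\frac1{y_j-y}+\int_b^\infty\frac{Nt\,dz}{\pi\sqrt z\,(z-y)} . \tag{9}
$$

*Comparison of the forces.* For $z\le b$ let $n(z)$ be the number of points with $y_j\le z$. For $z>b$ set $n(z)=n(b)+2Nt(\sqrt z-\sqrt b)/\pi$. Then $|n(z)-2Nt\sqrt z/\pi|\le D+1$ for all $z$, and for $y<y_{K+1}$
$$
S(y)=\int_y^\infty\frac{(n(z)-K)_+}{(z-y)^2}\,dz .
$$
For large $C_1$ and all $z\ge b/100$ we have
$$n_A(z)-n_B(z)\ge N(1-t)\sqrt z/\pi .$$
In particular $y^A_{K+1}\le y^B_{K+1}$. Both integrands vanish for $z<b/100$, and both counts exceed $K$ for $z\ge b$. Hence, for $y<y^A_{K+1}$,
$$
S_A(y)-S_B(y)\ge\int_b^\infty\frac{N(1-t)}{\pi z^{3/2}}\,dz=\frac{2N(1-t)}{\pi\sqrt b}\ge\frac{2C_1D}{\pi\sqrt b}.
$$
For large $C_1$ this exceeds the errors in (9). We conclude that
$$
\partial_iH_A(p)\le\partial_iH_B(q)\qquad\text{whenever }p\in G_A,\ q\in G_B,\ p_i=q_i. \tag{10}
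$$

*Ordering.* Let $y\in G_A$ and $y'\in G_B$. Every endpoint defining $G_B$ is at least the corresponding endpoint for $G_A$. So $y\wedge y'\in G_A$ and $y\vee y'\in G_B$.

The segment from $y\wedge y'$ to $y$ and the segment from $y'$ to $y\vee y'$ have the same displacement $(y-y')_+$. Every coordinate that moves takes the same values along both. Integrating (10) gives
$$
H_A(y)-H_A(y\wedge y')\le H_B(y\vee y')-H_B(y').
$$
Also $L(y\wedge y')+L(y\vee y')\ge L(y)+L(y')$, so (4) holds. This is true for every pair of admissible outer configurations. Averaging over them, we find
$$
(y^A\mid\mathcal G_A)\preceq(y^B\mid\mathcal G_B). \tag{11}
$$
Removing the conditioning by Lemma 2 gives (7).

*Partition functions.* Put $\Phi=\prod_{i,f}(1+m_f^2/x_i)$, and let subscripts $0$ and $m$ denote $N_f$ massless and massive flavors. The normalized partition function is $E_0\Phi$. Since $E_0[\Phi\,\mathbf 1_{\mathcal G}]=P_m(\mathcal G)\,E_0\Phi$, Lemma 2 gives
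$$
E_0\Phi=E_0[\Phi\mid\mathcal G]\,\frac{P_0(\mathcal G)}{P_m(\mathcal G)}=E_0[\Phi\mid\mathcal G]\,\big(1+O(1/N)\big).
$$
On $\mathcal G$, inner points have $|1/x_i-1/y_i|\le C$ and outer points have $1/x_i\le C$. Therefore
$$
\log\Phi=\sum_{i\le K}\sum_f\log(1+m_f^2/y_i)+O(N|m|^2).
$$
The double sum is decreasing in $y$, and $N|m|^2=|\mu|^2/4N$. Applying (11) to the massless ensembles gives (8). ∎

*Proof of Theorem 1.* Consider the chain
$$(1),\ J_N,\ J_{2N},\ \dots,\ J_M,\qquad M=2^jN .$$
Apply Proposition 1 to the pair $J_{2^lN},J_{2^{l+1}N}$ at size $2^lN$, with the largest allowed factor $t_l$. Then $\sum_l(1-t_l)\le C_2D/N$, uniformly in $j$. The error terms in (7) and (8) form geometric series.

The factor for the first pair is still free. We can choose it to make the product of all factors equal any $\theta\in[\frac12,\,1-(C_1+C_2)D/N]$. Traversing the chain in both directions gives
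$$
\tilde{\mathcal Z}_N(\mu)\ge e^{-C(1+|\mu|^2)/N}\mathcal Z^{J_M}(\theta\mu),\qquad
\mathcal Z^{J_M}(\mu/\theta)\ge e^{-C(1+|\mu|^2)/N}\tilde{\mathcal Z}_N(\mu).
$$
Take $\theta=1-\varepsilon$ in the first and $\theta=1/(1+\varepsilon)$ in the second, and let $M\to\infty$. ∎

## 3 Dirac spectra from partition functions

The same chain, with (7) in place of (8), proves the corresponding statement for the eigenvalues.

**Theorem 2.** *Under the hypothesis of Theorem 1, let $\zeta$ be the vector of the lowest $\lfloor cN\rfloor$ eigenvalues. For every increasing Borel set $\mathcal A$ and every $M=2^jN$,*
$$
P^{J_M}_{(1+\varepsilon)\mu}\Big(\frac\zeta{1+\varepsilon}\in\mathcal A\Big)-\frac CN\;\le\; P_\mu(\zeta\in\mathcal A)\;\le\; P^{J_M}_{(1-\varepsilon)\mu}\Big(\frac\zeta{1-\varepsilon}\in\mathcal A\Big)+\frac CN . \tag{12}
$$

The constants do not depend on $M$, so we may let $M\to\infty$ on both sides. The spectrum then lies between those of two universal theories that have the same quark masses and condensates rescaled by $1\pm\varepsilon$.

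For $\beta=2$ and $\nu=0$, the bounds on the smallest eigenvalue involve only $\mathcal Z$. In $J_M$, the substitution $x=s+(1-s)x'$ gives
$$
P(x_1>s)=(1-s)^{M^2+MN_f}\,\frac{\mathcal Z^{J_M}(\mu')}{\mathcal Z^{J_M}(\mu)},\qquad \mu_f'^2=\frac{\mu_f^2+4M^2s}{1-s}.
$$
Put $s=\sin^2(r/2M)$ and let $M\to\infty$. This recovers the formula of [16],
$$
Q(\mu,r)=e^{-r^2/4}\,\mathcal Z\big(\sqrt{\mu^2+r^2}\big)/\mathcal Z(\mu),
$$
where the square root is taken flavor by flavor. Hence, for every potential in our class,
$$
Q\big((1+\varepsilon)\mu,(1+\varepsilon)r\big)-\frac CN\le P_\mu(\zeta_1>r)\le Q\big((1-\varepsilon)\mu,(1-\varepsilon)r\big)+\frac CN . \tag{13}
$$

## 4 Direct estimates on eigenvalue positions

It remains to prove Lemma 2 in the quenched case. Let $\mathcal N(s)$ count the $x_i\le s$. We show that, with probability at least $1-1/N$,
$$
\sup_s|\mathcal N(s)-NF(s)|\le C\Delta_N . \tag{14}
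$$

The density $\rho$ is the equilibrium density of the potential $V(\lambda^2)/2$ on $\mathbb R$. By [17] it has compact support and is the square root of the positive part of a real analytic function. It is therefore analytic near $0$, and positive and analytic on its support except at finitely many points. Near such a point $\lambda_0$, on each side within the support, it equals $|\lambda-\lambda_0|^\gamma$ times a positive analytic function, with $\gamma>0$. The Jacobi density has the same form, with $\gamma=-\frac12$ at $\pm1$. In both cases $\omega(I)\le C|I|^{1/2}$ for all intervals $I$.

**General $\beta$.** This is the usual energy argument, as in [18]. Let $U\ge0$ be the left side of (6) minus its value on the support. Put
$$\sigma=\sum_i\delta_{x_i}-N\omega,\qquad \mathcal E=-\iint_{x\ne x'}\log|x-x'|\,d\sigma\,d\sigma .$$
The joint density is proportional to $e^{-\beta\mathcal E/2}\prod_ix_i^{\beta/2-1}e^{-\beta NU(x_i)/2}$.

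Under $\omega^{\otimes N}$ the mean of $\mathcal E$ is $O(N)$. Jensen's inequality therefore bounds the normalization below by $e^{-CN}$. Also $\int x^{\beta/2-1}e^{-\beta NU/2}dx\le C$. So $\mathcal E\le CN$ with probability at least $1-e^{-N}$.

Replace $\log|x|$ by the larger kernel $\log|x+i\eta|$, with $\eta=N^{-3}$. The potential of $\omega$ changes by $O(\sqrt\eta)$, and the diagonal contributes $N\log(1/\eta)$. On the event above,
$$
\int_0^\infty e^{-\eta k}|\hat\sigma(k)|^2\frac{dk}k=-\iint\log|x-x'+i\eta|\,d\sigma\,d\sigma\le CN\log N .
$$
For $0\le s\le\max\operatorname{supp}\omega$, let $f$ be the trapezoid equal to $1$ on $[0,s]$, with ramps of width $1/N$. It satisfies $\int_0^\infty k|\hat f|^2dk\le C\log N$. Its Poisson smoothing at height $\eta$ differs from it by $O(N\eta\log N)$. Cauchy–Schwarz then gives $|\int f\,d\sigma|\le C\sqrt N\log N$. The ramps have $N\omega$-mass $O(\sqrt N)$, and (14) follows.

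**The case $\beta=2$.** We first treat the unitary ensemble of $p=2N$ points on $\mathbb R$ with weight $e^{-NV(\lambda^2)}$. The substitution $\lambda=\tan(\theta/2)$ turns it into the circular unitary ensemble with an additional weight $e^{-pW(\theta)}$. Let $\tilde\rho$ be the image of $\rho$, and put
$$
\Psi(\theta)=-2\int\log|e^{i\theta}-e^{i\theta'}|\,d\tilde\rho(\theta'),\qquad
\mathcal E_0=\tfrac12\int\Psi\,d\tilde\rho=\sum_{k\ge1}\frac{|\tilde\rho_k|^2}k .
$$
By the variational conditions, a constant can be added to $W$ so that $-W\le\Psi$, with equality on the support. Define $Y(f)=E_{\rm CUE}\exp\sum_j(f-pW)(\theta_j)$.

The monotone form of the strong Szegő theorem [19] states that, for real $\phi$,
$$E_{\rm CUE}\,e^{\sum_j\phi(\theta_j)}\le\exp\Big(p\phi_0+\sum_{k\ge1}k|\phi_k|^2\Big).$$
Taking $\phi=f+p\Psi$ gives
$$
\log Y(f)\le p^2\mathcal E_0+p\int f\,d\tilde\rho+\sum_{k\ge1}k|f_k|^2 . \tag{15}
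$$

For a lower bound on $Y(0)$, restrict all points to the support and substitute $\theta_j=\tau(u_j)$. Here $\tau$ is the increasing map that carries $du/2\pi$ on $[0,2\pi)$ to $\tilde\rho$. Put
$$
h(u,v)=\log\frac{|e^{i\tau(u)}-e^{i\tau(v)}|}{|e^{iu}-e^{iv}|},\qquad h(u,u)=\log\tau'(u).
$$
Apply Jensen's inequality under the CUE in the variables $u_j$. Its two-point density is $p^2-K_p^2$, with $K_p(s)=\sin(ps/2)/\sin(s/2)$ and $\int K_p^2\,ds/2\pi=p$. The result is
$$
\log Y(0)\ge p^2\mathcal E_0-\iint K_p(u-v)^2\,[h(u,v)-h(u,u)]\,\frac{du\,dv}{4\pi^2}. \tag{16}
$$

Let $d(u)$ be the distance from $u$ to the finitely many preimages of exceptional points, and let $s$ be the distance from $u$ to $v$, both measured on the circle. The local form of $\rho$ gives
$$\tau'\le C/d,\qquad |\tau''/\tau'|\le C/d,\qquad |\log\tau'|\le C\log(2\pi/d).$$
So the bracket in (16) is at most $Cs/d$ when $s\le d/2$. It is always at most $C\log(2\pi/s)+C\log(2\pi/d)$. At fixed $s$, its integral over $u$ is therefore at most $Cs\log(2\pi/s)$. Since $K_p^2\le C\min(p^2,s^{-2})$, the double integral in (16) is at most $C\log^2p$.

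Combining (15) and (16), we obtain in the unitary ensemble
$$
E\exp\Big(\sum_jf(\theta_j)-p\int f\,d\tilde\rho\Big)\le\exp\Big(C\log^2p+\sum_{k\ge1}k|f_k|^2\Big).
$$
Apply this to $\pm f$, where $f$ is a trapezoid with ramps of width $p^{-2}$, for which $\sum_k k|f_k|^2\le C\log p$. It shows that the number of points in $[-\sqrt s,\sqrt s]$ is $2NF(s)+O(\log^2N)$, except with probability $p^{-6}$.

The weight is even, so its Gram determinant splits into even and odd parts. Consequently this number has the law of $\mathcal N_-(s)+\mathcal N_+(s)$. These are the counts of two independent $N$-point ensembles with weights $x^{\mp1/2}e^{-NV(x)}$ [20]. Lemma 1 with $k=1$ gives $\mathcal N_\pm(s)-1\preceq\mathcal N(s)\preceq\mathcal N_\pm(s)+1$. Hence
$$
P(\mathcal N>NF+R+1)^2\le P(\mathcal N_-+\mathcal N_+>2NF+2R),
$$
and likewise for the lower tail. Take $R=C\log^2N$ and a union bound over $N+1$ values of $s$ with $NF(s)=0,1,\dots,N$. This proves (14).

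## 5 Finite-volume corrections

To turn (3) into an error estimate we need
$$0\le\partial_{\mu_f}\log\mathcal Z\le1 .$$
The lower bound is clear from (2). For the upper bound, raise one mass from $m$ to $m'$. This multiplies $\mathcal Z^{J_M}$ by the mean of the decreasing function $\prod_i(x_i+m'^2)/(x_i+m^2)$. By Lemma 1, that mean can only increase if we remove the other flavors and set $\nu=0$. As $M\to\infty$ it then becomes $I_0(\mu')/I_0(\mu)\le e^{\mu'-\mu}$.

Theorem 1 now gives
$$
\Big|\log\frac{\tilde{\mathcal Z}_N(\mu)}{\mathcal Z(\mu)}\Big|\le\frac CN\Big[(N_f+\nu+\Delta_N)\sum_f\mu_f+|\mu|^2+1\Big]. \tag{17}
$$
If $\nu$ and the $\mu_f$ are $O(N_f)$, the right side is $O\big(N_f^2(N_f+\Delta_N)/N\big)$. We obtain:

**Corollary.** *Let $\nu$ and all $\mu_f$ be $O(N_f)$.*

*(i) For every $\beta>0$, $N_f^{-2}\log(\tilde{\mathcal Z}_N/\mathcal Z)\to0$ if $N_f=o(N)$.*

*(ii) For $\beta=2$, $\tilde{\mathcal Z}_N/\mathcal Z\to1$ if $N_f=o(N^{1/3})$.*

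For other $\beta$, (17) gives convergence of the ratio when $N_f=o(N^{1/4}/\sqrt{\log N})$. We do not claim that this last range is optimal. The two ranges in the Corollary are optimal, as the Gaussian model already shows.

**Proposition 2.** *Let $\beta=2$, $V(x)=x$, $\nu=0$ and $N_f=n\le N$. Let all masses equal $\mu=An$, with $A$ a sufficiently large absolute constant. Then*
$$
\tilde{\mathcal Z}_N/\mathcal Z\le(1+e^{-n^2})\,e^{-n^3/N}.
$$

*Proof.* For equal masses, (2) reads
$$\mathcal Z=\sum_\kappa(\mu/2)^{2|\kappa|}\big(\dim\kappa/|\kappa|!\big)^2 .$$
Regard the normalized terms as a probability distribution on partitions with at most $n$ rows. The Laguerre form of Kaneko's formula [15] retains only the first factor in (5). Thus
$$
\tilde{\mathcal Z}_N/\mathcal Z=E\prod_\square(1-c_\square/N)\le E\,e^{-\sum_\square c_\square/N}.
$$
By Cauchy–Schwarz and Chebyshev's sum inequality,
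$$
\sum_\square c_\square=\tfrac12\sum_{i\le n}\kappa_i(\kappa_i-2i+1)\ge\frac{|\kappa|\,(|\kappa|-n^2)}{2n}.
$$
This is at least $n^3$ when $|\kappa|\ge2n^2$, and it is always at least $-n^3/8$. Markov's inequality for $4^{-|\kappa|}$ gives
$$P(|\kappa|<2n^2)\le16^{n^2}\,\mathcal Z(\mu/2)/\mathcal Z(\mu).$$
From the group integral, $\mathcal Z(\mu/2)\le e^{\mu n/2}$. The ball $\|U-1\|\le\frac14$ has Haar measure at least $e^{-Cn^2}$ [21], so $\mathcal Z(\mu)\ge e^{3\mu n/4-Cn^2}$. For large $A$ the probability above is therefore at most $e^{-3n^2}$. The ratio is then at most $e^{-n^3/N}+e^{n^3/8N-3n^2}$, and the claim follows from $n\le N$. ∎

The ratio thus stays away from one when $N_f$ is of order $N^{1/3}$, and the free energies differ when $N_f$ is of order $N$.

## 6 Flavor dependence

We finish with the large-$N_f$ transition. Take $\beta=2$, $\nu=0$ and $N_f=n\to\infty$, with equal masses satisfying $\mu/n\to u$. The free energy of the group integral is known [22]. By the Corollary, for every potential in our class and every $n=o(N)$,
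$$
\frac1{n^2}\log\tilde{\mathcal Z}_N\;\longrightarrow\;
\begin{cases}u^2/4,&u\le1,\\[2pt] u-\frac12\log u-\frac34,&u\ge1.\end{cases}
$$
The third-order transition at $u=1$ therefore occurs in the matrix models themselves. Its effect on the spectrum is as follows, with $F_2$ the Tracy–Widom distribution function.

**Theorem 3.** *(i) If $n=o(N)$, then $\zeta_1/n\to\sqrt{(1-u^2)_+}$ in probability.*

*(ii) Suppose $n=o(N^{3/5})$ and $(n-\mu)/(n/2)^{1/3}\to t\in(-\infty,\infty]$. Then for every $y<t$,*
$$
P\bigg(\frac{n-\sqrt{\mu^2+\zeta_1^2}}{(n/2)^{1/3}}<y\bigg)\longrightarrow\frac{F_2(y)}{F_2(t)} .
$$

*Proof.* Put $\varphi_n(\mu)=e^{-\mu^2/4}\mathcal Z(\mu)$. By Gessel's identity, this is the probability that a random permutation of Poisson size with mean $\mu^2/4$ has no increasing subsequence longer than $n$. It decreases in $\mu$. Baik, Deift and Johansson [23] proved that
$$\varphi_n\big(n-y(n/2)^{1/3}\big)\to F_2(y).$$
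By (13), up to $O(1/N)$, the probability $P(\zeta_1>r)$ lies between the two values of
$$
\frac{\varphi_n\big(\theta\sqrt{\mu^2+r^2}\big)}{\varphi_n(\theta\mu)},\qquad\theta=1\pm\varepsilon . \tag{18}
$$

For (i), let $u<1$ and $r=sn$. Since $\varepsilon\to0$, the denominator tends to $1$. The numerator tends to $1$ if $u^2+s^2<1$ and to $0$ if $u^2+s^2>1$. For $u\ge1$, Lemma 1 shows that heavier quarks lower the eigenvalues. So $\zeta_1$ is stochastically bounded by its counterpart at mass $u'n$, for any $u'<1$. Letting $u'\uparrow1$ gives $\zeta_1/n\to0$.

For (ii), the hypothesis gives $\varepsilon n=o(n^{1/3})$. Choose $r$ with $\sqrt{\mu^2+r^2}=n-y(n/2)^{1/3}$. Both values in (18) then tend to $F_2(y)/F_2(t)$. ∎

For $\mu>N_f$ the spectrum has no gap on the scale $N_f$. For $\mu<N_f$ it has a gap of size $\sqrt{N_f^2-\mu^2}$, with Tracy–Widom fluctuations in the range of (ii). At the transition $\zeta_1$ is of order $N_f^{2/3}$ and follows a conditioned Tracy–Widom law. Claeys and Kuijlaars [24] found a law of this form when the potential is tuned so that a soft edge meets the hard edge. Here the quark mass produces it, whatever the potential. This is the spectral signature anticipated in [3].

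## References

[1] J. Gasser and H. Leutwyler, Phys. Lett. B 188 (1987) 477; H. Leutwyler and A. Smilga, Phys. Rev. D 46 (1992) 5607.

[2] E. V. Shuryak and J. J. M. Verbaarschot, Nucl. Phys. A 560 (1993) 306; M. A. Halasz and J. J. M. Verbaarschot, Phys. Rev. D 52 (1995) 2563.

[3] P. H. Damgaard, *QCD Dirac spectra with and without random matrix theory*, hep-th/9807026.

[4] G. Akemann, P. H. Damgaard, U. Magnea and S. Nishigaki, Nucl. Phys. B 487 (1997) 721; P. H. Damgaard and S. M. Nishigaki, hep-th/9711023.

[5] G. Akemann and Y. V. Fyodorov, hep-th/0304095; M. Vanlessen, math-ph/0306078.

[6] A. B. J. Kuijlaars and M. Vanlessen, Commun. Math. Phys. 243 (2003) 163; D. S. Lubinsky, Int. Math. Res. Not. (2008) rnn099.

[7] P. Deift, D. Gioev, T. Kriecherbauer and M. Vanlessen, math-ph/0612007.

[8] B. Rider and P. Waters, arXiv:1610.01637.

[9] H.-G. Kwak, arXiv:2610.35808; J. Liu, Q. Mao and L. Zhang, arXiv:2609.39169.

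[10] Y. Li, B. Valkó and J. Xu, arXiv:2607.08536.

[11] P. Bourgade, L. Erdős and H.-T. Yau, arXiv:1104.2272 and arXiv:1306.5728.

[12] M. Shcherbina, J. Math. Phys. 55 (2014) 043504; F. Bekerman, A. Figalli and A. Guionnet, arXiv:1311.2315.

[13] J. Liu and L. Zhang, arXiv:2612.43767, Section 2.3; V. Gorin and L. Zhang, arXiv:2611.05852.

[14] R. Holley, Commun. Math. Phys. 36 (1974) 227; C. J. Preston, ibid. 233; S. Karlin and Y. Rinott, J. Multivariate Anal. 10 (1980) 467.

[15] J. Kaneko, SIAM J. Math. Anal. 24 (1993) 1086; P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010), Chapter 13.

[16] S. M. Nishigaki, P. H. Damgaard and T. Wettig, hep-th/9803007.

[17] P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin, J. Approx. Theory 95 (1998) 388.

[18] M. Maïda and É. Maurel-Segala, Probab. Theory Relat. Fields 159 (2014) 329.

[19] B. Simon, *Orthogonal Polynomials on the Unit Circle*, Part 1 (AMS, 2005), Chapter 6. For its use as a concentration bound, see K. Johansson, Bull. Sci. Math. 112 (1988) 257.

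[20] P. J. Forrester, Forum Math. 18 (2006) 711.

[21] S. J. Szarek, Banach Center Publ. 43 (1998) 395.

[22] D. J. Gross and E. Witten, Phys. Rev. D 21 (1980) 446; K. Johansson, Math. Res. Lett. 5 (1998) 63.

[23] J. Baik, P. Deift and K. Johansson, J. Amer. Math. Soc. 12 (1999) 1119; I. M. Gessel, J. Combin. Theory A 53 (1990) 257.

[24] T. Claeys and A. B. J. Kuijlaars, math-ph/0701003.
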